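# Forked thorns: a short proof that a separable surface need not admit a foliation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baillif, Gabard and Gauld constructed a separable, squat, non-metrisable surface that has no foliation, even after removal of a compact set. We give a short proof of this theorem. Our surface is Moore's surface with each thorn replaced by a forked thorn. It is defined by one formula, is simply connected, and has no foliation for a pigeonhole reason. We also give a short proof, under weaker hypotheses, that the original examples have no foliation.

## 1. Introduction

A *surface* is a connected Hausdorff space locally homeomorphic to the plane. Foliations are one-dimensional and of class $C^0$, and need not be orientable. A space is *squat* if every continuous map into it from the long ray $\mathbb L_+$ is eventually constant.

### Known results

Every non-compact metrisable surface has a foliation, but some non-separable surfaces do not [1]. Baillif, Gabard and Gauld showed that separability does not restore existence.

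**Theorem** ([2, Theorem 1.1]). *There is a separable squat non-metrisable surface $S$ such that $S\setminus K$ has no foliation for any compact $K\subset S$.*

Their examples are the mixed Prüfer–Moore surfaces $2P_{A,B}$, recalled in Section 4. The proof [2, §4.2] uses the classification of non-metrisable 1-manifolds, tubular neighbourhoods of leaves, Baire category, Poincaré–Bendixson theory and a four-case analysis of limit leaves.

In [2, §4.3] they give a second separable example, which is simply connected and so answers a question in [3]. Its non-foliability is easier to prove, but it is built from a surface of Nyikos by way of a transfinite induction, and its squatness is not discussed. These are the only earlier proofs I know.

### What is new

The main contribution is a simpler proof. It yields a single surface with the properties of both examples.

**Theorem 1.** *There is a separable, squat, simply connected, non-metrisable surface $S$ such that $S\setminus K$ has no foliation for any closed Lindelöf set $K\subset S$, in particular for any compact $K$.*

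The surface consists of a dense half-plane and uncountably many disjoint copies of the figure $\vdash$. A foliation would have to run along all but countably many of these copies, which is impossible at a branch point. The complete proof occupies Sections 2 and 3 and uses none of the tools listed above.

Section 4 is not needed for Theorem 1. It shows that the original examples can also be treated briefly.

**Theorem 2.** *Let $A,B\subset\mathbb R$ be disjoint and let $U\subset\mathbb R$ be open and non-empty. Suppose that $B\cap U$ is non-meagre and that $A$ meets every non-empty open subset of $U$ in an uncountable set. Then $2P_{A,B}\setminus K$ has no foliation for any closed Lindelöf set $K$.*

By Baire's theorem this contains [2, Theorem 4.1], where $B$ is a dense $G_\delta$ subset of $U$ and $K$ is compact.

### Sources of the ideas

The construction is a variant of those of Prüfer and Moore [4, 5]. The fact that all but countably many ordinary thorns and bridges lie in leaves is [2, Lemma 4.2], attributed to Baillif in [3]. Lemma 3 below is a version for sets of arbitrary shape, with a proof that works in a single chart. Branch points are used to obstruct foliations of a non-separable long pipe in [2, §4.1]. The new step is to put the branch points on the thorns.

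## 2. A counting lemma

Suppose that an open subset $W$ of a surface is foliated. A *box* is an open set $V\subset W$ with a foliated chart $(\xi,\eta)$ onto an open rectangle. Its *plaques* are the level sets of $\eta$. Every point of $W$ lies in arbitrarily small boxes.

The plaques form a basis of the *leaf topology*, which makes $W$ a disjoint union of Hausdorff 1-manifolds. A *leaf arc* is a subset homeomorphic to $[0,1]$ in this topology. A leaf can be followed from a point in only two directions, so:

$$\text{among three leaf arcs with a common endpoint, one contains another.}\tag{1}$$

Indeed, the three arcs lie in a connected union of finitely many plaques. In the leaf topology this union is a line or a circle, where (1) is clear.

**Lemma 3.** *Let $D$ be a separable dense subset of a surface $M$. Let $(T_r)$ be a family of pairwise disjoint subsets of $M\setminus D$ such that every $D\cup T_r$ is open. Suppose that an open set $W\subset M$ is foliated. Call $r$* exceptional *if some box $V\subset D\cup T_r$ contains a connected set $C\subset T_r$ that does not lie in a single plaque of $V$. Then only countably many $r$ are exceptional.*

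*Proof.* Fix a countable set $Q\subset D$ that is dense in $M$. Let $r$ be exceptional, with $V$ and $C$ as in the statement. Then $\eta(C)$ is an interval with non-empty interior, so some $q\in Q\cap V$ has $\eta(q)\in\eta(C)$. The plaque through $q$ contains an arc $\gamma_r$ from $q$ to a point of $C$.

The arc $\gamma_r$ meets $T_r$. Since it lies in $D\cup T_r$, it meets no other $T_s$. Hence none of the arcs $\gamma_r$ contains another. By (1), each $q\in Q$ is used by at most two values of $r$. ∎

## 3. Proof of Theorem 1

### The surface

Let $H\subset\mathbb C$ be the open upper half-plane, and let
$$T=[0,\infty)\cup[-i,i]\subset\mathbb C$$
be the *forked thorn*, with branch point $0$. For $z=|z|e^{i\theta}$ with $0\le\theta<2\pi$, put
$$f(z)=\operatorname{dist}(z,T)\,e^{i\theta/2}.$$
The map $f$ vanishes on $T$. It is continuous on $\mathbb C$, because $\theta$ is continuous off $T$ and $|f|=\operatorname{dist}(\cdot,T)$.

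Moreover, *$f$ maps $\mathbb C\setminus T$ homeomorphically onto $H$.* For $0<t<1$ we have $tT\subset T$, and hence $\operatorname{dist}(tz,T)\le t\operatorname{dist}(z,T)$. So on the ray of argument $\theta\in(0,2\pi)$, once the ray has left $T$, the distance to $T$ increases strictly from $0$ to $\infty$. Thus $f\colon\mathbb C\setminus T\to H$ is a continuous bijection, and it is a homeomorphism by invariance of domain.

For $r\in\mathbb R$ let $T_r=T\times\{r\}$, and set
$$S=H\sqcup\bigsqcup_{r\in\mathbb R}T_r,\qquad U_r=H\cup T_r .$$
Define bijections $\psi_r\colon\mathbb C\to U_r$ by
$$\psi_r(z)=\begin{cases} r+f(z), & z\notin T,\\ (z,r), & z\in T.\end{cases}$$
For $r\ne s$, the transition map $\psi_s^{-1}\psi_r$ is a self-homeomorphism of the open set $\mathbb C\setminus T$. So $S$ has a unique topology in which each $U_r$ is open and each $\psi_r$ is a homeomorphism.

### Its properties

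Let $\pi\colon S\to\mathbb C$ be the identity on $H$ and send $T_r$ to $r$. It is continuous because $\pi\psi_r=r+f$. Each fibre of $\pi$ lies in one of the planes $U_r$.

* **Hausdorff.** Two distinct points either have different images under $\pi$ or lie in a common $U_r$.
* **Connected and separable.** The half-plane $H$ is dense in $S$, since $T$ is nowhere dense in $\mathbb C$.
* **Non-metrisable.** The branch points $\psi_r(0)$ form an uncountable discrete subspace, which a separable metric space cannot have.
* **Simply connected.** The open planes $U_r$ cover $S$, and any two of them meet in the path-connected set $H$. Apply van Kampen's theorem.
* **Squat.** It is classical that $\mathbb R$, and hence $\mathbb C$, is squat [5, Lemma 3.4(iii)]. If $g\colon\mathbb L_+\to S$ is continuous, then $\pi g$ is therefore eventually constant. So $g$ eventually takes its values in one $U_r\cong\mathbb C$, and is itself eventually constant.

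### There is no foliation

Let $K\subset S$ be closed and Lindelöf, and suppose that $W=S\setminus K$ is foliated. Countably many of the $U_r$ cover $K$, so $\psi_r(0)\in W$ for uncountably many $r$.

For each such $r$, choose a box $V\subset U_r$ around $\psi_r(0)$. For small $\varepsilon>0$ it contains the connected set
$$C=\psi_r\bigl(T\cap\{|z|<\varepsilon\}\bigr)\subset T_r .$$
Removing the branch point cuts $C$ into three components. So $C$ does not embed in an interval and cannot lie in a plaque. Thus uncountably many $r$ are exceptional, contradicting Lemma 3 with $D=H$. ∎

## 4. Proof of Theorem 2

### The surfaces $2P_{A,B}$

Write points of $H$ as $(x,y)$, with $y>0$. For each $r\in A\cup B$, use the coordinates $(u,y)$ on $H$, where $u=(x-r)/y$, and attach the boundary line $\{y=0\}$ of these coordinates. For $r\in B$, fold this line by identifying $u$ with $-u$. The result is $P_{A,B}$. The surface $M=2P_{A,B}$ is its double along the remaining boundary lines.

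Thus $M$ consists of the dense open set $D=\{(x,y):y\neq0\}$, one *bridge* $I_s\cong\mathbb R$ for each $s\in A$, and an upper and a lower *thorn* for each $r\in B$. We write $J_r$ for the upper thorn. The following facts are immediate from the definition.

* The union of $D$ with any one bridge or thorn is open. The height $y$ is continuous on $M$ if we set it to $0$ on the bridges and thorns.
* For $s\in A$, the coordinates $u=(x-s)/|y|$ and $y$ extend to a homeomorphism $D\cup I_s\to\mathbb R^2$ that takes $I_s$ to the $u$-axis.
* For $r\in B$, the function $v_r=|x-r|/y$ extends continuously to the open set $H\cup J_r$ and identifies $J_r$ with $[0,\infty)$. The *tip* of $J_r$ is its point with $v_r=0$.

Suppose that $W=M\setminus K$ is foliated. Being Lindelöf, $K$ meets only countably many bridges and thorns. Put
$$B'=\{r\in B\cap U: J_r\subset W\},$$
$$A'=\{s\in A\cap U: I_s\subset W\text{ and $s$ is not exceptional}\},$$
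where "exceptional" refers to Lemma 3 for the family of bridges. Only countably many points have been discarded from $B\cap U$ and $A\cap U$. So $B'$ is non-meagre and $A'$ is dense in $U$.

Steps 1 and 2 follow the strategy of [2]. Step 3 replaces the Poincaré–Bendixson argument and case analysis of [2, Lemma 4.4] by the connectedness of a bridge.

### Step 1: a leaf arc from each tip

Let $r\in B'$. Choose a box around the tip of $J_r$ inside the open subset $\{v_r<1\}$ of $H\cup J_r$. The plaque through the tip is not contained in $J_r$: otherwise $v_r$ would be a continuous injective function on an open interval that attains a minimum.

So this plaque contains points of positive height. Hence, for some integer $n(r)\ge1$, it contains a leaf arc $\alpha_r$ from the tip to a point of height $1/n(r)$. This arc satisfies
$$\alpha_r\subset J_r\cup\{(x,y)\in H:|x-r|<y\}.\tag{2}$$

### Step 2: choosing a bridge

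Since $B'$ is non-meagre, there is an $n$ such that $\{r\in B':n(r)=n\}$ is dense in some open subinterval of $U$. Choose $s\in A'$ in that interval. Then choose $r_k\in B'$ with $n(r_k)=n$ such that the numbers $\delta_k=r_k-s$ lie in $(0,1/n)$ and tend to $0$. Put
$$Z=\bigcup_k\alpha_{r_k},\qquad Y=\overline Z\cap I_s .$$
Work in the chart $(u,y)$ on $D\cup I_s$. By (2), every point of $\alpha_{r_k}$ in this chart satisfies
$$y>0,\qquad |u-\delta_k/y|<1.\tag{3}$$

### Step 3: the closed set $Y$ disconnects the bridge

*$Y$ is not all of $I_s$.* By (3), $u\ge-1$ on $Y$.

*$Y$ is not empty.* The arc $\alpha_{r_k}$ runs from height $0$ to height $1/n$, so it has a point of height $\delta_k$. At that point $0<u<2$, by (3). A subsequence of these points converges to a point of $I_s$.

*$Y$ is open in $I_s$.* Let $p\in Y$, and choose a box $V\subset D\cup I_s$ around $p$ on which $|y|<1/n$. Then $V$ contains no endpoint of any $\alpha_{r_k}$. In the leaf topology, a leaf arc is closed and becomes open when its endpoints are removed. So each $\alpha_{r_k}$ contains every plaque of $V$ that it meets.

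Thus $Z\cap V$ is a union of plaques, and so is its closure $\overline Z\cap V$ in $V$. In particular, the plaque through $p$ lies in $\overline Z$. Since $s$ is not exceptional, this plaque contains a neighbourhood of $p$ in $I_s$. That neighbourhood therefore lies in $Y$.

So $Y$ is a non-empty proper subset of $I_s\cong\mathbb R$ that is both open and closed, a contradiction. ∎
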